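\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\hv}{\hat v}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}

\title{Landau damping with plasma oscillations\\ in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove nonlinear asymptotic stability of radial homogeneous equilibria of the relativistic Vlasov--Klein--Gordon system in dimensions $d=2$ and $d=3$. Neither the equilibrium nor the perturbation needs compact support, so stable Maxwell--J\"uttner states are covered. For small data in a weighted Sobolev space, the electric field is the sum of an undamped Langmuir wave of size $t^{-d/2}$, which scatters, and a remainder of size $t^{-d}$. T.~T.~Nguyen obtained these rates for $d=3$ and compactly supported momenta. The two-dimensional result appears to be new even near vacuum. The proof combines (1) an exact reduction to a screened Vlasov equation coupled quadratically to one dispersive equation, (2) a canonical transformation to oscillation centers, carried out to third order, and (3) a Lipschitz estimate for velocity averages that controls high derivatives.
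\end{abstract}

\tableofcontents

\section{Introduction}

A collisionless plasma near a homogeneous state can relax in two ways. Particles with different velocities separate, and collective oscillations spread out in space. The second process is much slower than the first. This paper studies their nonlinear interaction, in particular in the plane, where the oscillating force is not even integrable in time.

\subsection{Phase mixing and Landau damping}

Under the Penrose condition, the linearized density behaves like that of free transport. The nonlinear theory on the torus is due to Mouhot and Villani \cite{MV}. For screened interactions in the whole space it was developed for $d\ge3$ in \cite{BMM,HKNR1}. The plane was treated by Huang, Q.-H.~Nguyen and Xu \cite{HNX}; see also \cite{IRW} for the vacuum. For the Coulomb interaction, stability of the Poisson equilibrium was proved for $d=3$ in \cite{IPWW} and recently for $d=2$ in \cite{IN}. The oscillations around that equilibrium are damped at the phase mixing rate $e^{-|k|t}$.

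\subsection{Plasma oscillations}

A Langmuir wave whose phase velocity exceeds all particle speeds is not damped, and decays only by dispersion. This is the regime below the survival threshold of \cite{Ng1}; see \cite{HKNR2,LNX} for further linear results.

The nonlinear results we know in this regime concern the Vlasov--Klein--Gordon system. Near vacuum it was studied by T.~T.~Nguyen \cite{Ng2} for $d=3$, and by Lee \cite{Lee} for $d\ge4$ without support assumptions. The closest work to ours is \cite{Ng3}. It treats nontrivial radial equilibria for $d=3$, with equilibrium and data compactly supported in momentum. It is remarked there, without proof, that the support assumption may be relaxed.

\subsection{The Vlasov--Klein--Gordon system}

Let $\hv=v/\jb v$. We consider, on $\RR^d_x\times\RR^d_v$,
\begin{equation}\label{VKG}
\partial_tF+\hv\cdot\nabla_xF+E\cdot\nabla_vF=0,\qquad E=-\nabla\phi,\qquad
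(\partial_t^2-\Delta+m_0^2)\phi=-\int(F-\mu)\,dv .
\end{equation}
To shorten formulas, the data $(F,\phi,\partial_t\phi)=(F_0,\phi_0,\phi_1)$ are given at time $t=1$. The equilibrium is $\mu(v)=\varphi(\jb v)$, where $\varphi\ge0$ is smooth on $[1,\infty)$ and rapidly decreasing with all its derivatives. We assume
\begin{equation}\label{H}
\tau_0^2:=m_0^2+\int_{\RR^d}\varphi'(\jb v)\,dv>0,\qquad\text{and}\quad\varphi'\le0\ \text{ if }d=2 .
\end{equation}
The first condition is the stability condition of \cite{Ng3}. The case $\mu=0$ is allowed. The Maxwell--J\"uttner state $\mu=ce^{-\jb v/\Theta}$ satisfies \eqref{H} when $m_0^2\,\Theta>\int\mu\,dv$.

\subsection{Main results}

We write $D=-i\nabla_x$, and $\omega(k)$ for the Langmuir frequency of Lemma \ref{lem-omega}.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$, let $\mu$ be as above, and let $0<\delta<1/4$. There are an integer $n_0$ and a constant $\eps_*>0$ with the following property. If
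\[
\eps_0:=\|\jb x^{n_0}\jb v^{n_0}(F_0-\mu)\|_{H^{n_0}_{x,v}}+\|\jb x^{n_0}\phi_0\|_{H^{n_0+1}}+\|\jb x^{n_0}\phi_1\|_{H^{n_0}}\le\eps_*,
\]
then the solution of \eqref{VKG} is global, and $E=\sum_\pm E^{osc}_\pm+E^r$ with
\begin{equation}\label{main-decay}
|\partial_x^\alpha E^{osc}_\pm(t,x)|\les\eps_0\,t^{-d/2}\jb{x/t}^{-4},\qquad
|\partial_x^\alpha E^r(t,x)|\les\eps_0\,t^{-d}\jb{x/t}^{-4}
\end{equation}
for $t\ge1$ and $|\alpha|\le1$. Moreover, there are $E^\infty_\pm\in H^1$ such that
\begin{equation}\label{main-scatt}
\|E^{osc}_\pm(t)-e^{\pm it\omega(D)}E_\pm^\infty\|_{H^1}\les\eps_0\,t^{-1+\delta}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
For each particle trajectory $(X,V)$ there is a point $(X_\infty,V_\infty)$ such that, uniformly over trajectories,
\[
|V(t)-V_\infty|\les\eps_0t^{-d/2},\qquad|X(t)-X_\infty-t\hat V_\infty|\les\eps_0t^{-1+\delta}.
\]
Let $v^\sharp=v-\sum_\pm\big(i(\pm\omega(D)+\hv\cdot D)\big)^{-1}E^{osc}_\pm(t,x)$. There is $F_\infty\in C^1$, with bounded gradient, such that
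\[
\sup_{x,v}\big|F(t,x,v)-F_\infty(x-t\widehat{v^\sharp},v^\sharp)\big|\les\eps_0t^{-1+\delta}.
\]
\end{corollary}

The bounds \eqref{main-decay} imply
\[
\|E^{osc}_\pm\|_{W^{1,p}}\les\eps_0t^{-d(1/2-1/p)}\quad(2\le p\le\infty),\qquad
\|E^r\|_{W^{1,p}}\les\eps_0t^{-d(1-1/p)}\quad(1\le p\le\infty).
\]
For $d=3$ these are the conclusions of the main theorem of \cite{Ng3}. Theorem \ref{main} adds the dimension two, removes both support assumptions, and gives pointwise bounds and scattering for the field. The corollary improves the rate for positions from $t^{-1/2}$ to $t^{-1+\delta}$. In one respect we ask for more than \cite{Ng3}: our data carry polynomial weights in $x$ and a large finite number of derivatives in $x$ and $v$, which we have not optimized.

For $d=3$ one may replace $v^\sharp$ by $v$, with an error $O(\eps_0t^{-1/2})$. For $d=2$ the quantity $t(v^\sharp-v)$ is only bounded, so we keep the correction.

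\subsection{Difficulties and main ideas}

\subsection*{Langmuir waves.}
We project the solution on the Langmuir mode at each time. The projection $u$ solves a half Klein--Gordon equation with a quadratic source. The rest of the potential is an instantaneous velocity average, with a kernel that satisfies the uniform Penrose condition. The identity behind this is related to the Glassey--Strauss representation \cite{GS} and to the time integrations along characteristics in \cite{Ng2,Ng3}.

\subsection*{Particles in an oscillatory field.}
For $d=2$ the force has size $t^{-1}$ and $\nabla_vF$ grows like $t$, so their product does not decay. We pass to the oscillation centers of plasma physics \cite{Dewar,CK} by a time-dependent canonical map. Terms of degree one, two and three all have to be removed. What survives is the slow potential and the ponderomotive potential, whose derivatives gain decay. On the wave side we use normal forms \cite{Shatah}, as in the planar Klein--Gordon theory \cite{OTT}, and the notion of space resonance \cite{GMS}.

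\subsection*{Plasma echoes.}
As in \cite{HNX}, the planar problem requires a gain of decay from more than one derivative of the density. The feedback at the level of two derivatives is critical and tolerates no loss. We close it in norms averaged over dyadic time intervals, where a Strichartz estimate supplies the missing decay of the ponderomotive term. We also straighten the characteristics, as in \cite{HKNR1,Ng3}.

\subsection*{Large momenta and loss of derivatives.}
The denominators $\omega\pm k\cdot\hv$ degenerate when $k$ and $v$ are both large. We bound them uniformly in $v$ at the cost of finitely many $x$-derivatives. To recover these, we compare the Vlasov flows of the frequency truncations of $\phi$, in the manner of Bona and Smith \cite{BS}.

\subsection{Outline of the paper}
Section \ref{sec-lin} contains the linear theory and Section \ref{sec-frame} the normal form algebra. In Section \ref{sec-scheme} we state three propositions and deduce Theorem \ref{main}. They are proved in Sections \ref{sec-wave}, \ref{sec-density} and \ref{sec-top}. Section \ref{sec-char} describes the characteristics and proves Corollary \ref{cor}.

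\section{Linear theory}\label{sec-lin}

We set $f=F-\mu$, $\cT=\partial_t+\hv\cdot\nabla_x$ and $\{a,b\}=\nabla_xa\cdot\nabla_vb-\nabla_va\cdot\nabla_xb$. The Vlasov equation is $\cT f+\{\mu+f,\phi\}=0$.

\subsection{Langmuir waves}

The substitution $p=\hv$ has $dv=\jb v^{d+2}dp$. It turns Schwartz functions of $v$ into smooth functions supported in $|p|\le1$. Hence, for a unit vector $e$, the image of $-\varphi'(\jb v)dv$ under $y=e\cdot\hv$ has a smooth even density $\kappa$ supported in $[-1,1]$, and $\int\kappa=m_0^2-\tau_0^2$. With $s=\jb v$ and $s_y=(1-y^2)^{-1/2}$,
\[
\kappa(y)=-|\mathbb S^{d-2}|\int_{s_y}^\infty\varphi'(s)\,s^2\big(s^2(1-y^2)-1\big)^{\frac{d-3}2}ds .
\]
For $d=3$ this equals $2\pi s_y^2\varphi(s_y)+4\pi\int_{s_y}^\infty s\varphi\,ds$. So in both dimensions
\begin{equation}\label{kappa}
\kappa\ge0,\qquad\kappa(y_0)=0\ \Longrightarrow\ \kappa(y)=0\ \text{ for }|y|\ge|y_0| .
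\end{equation}
For $d=3$ the next lemma is essentially in \cite{HKNR2,Ng3}.

\begin{lemma}\label{lem-omega}
There is a unique $\omega(k)>|k|$ such that
\begin{equation}\label{disp}
\omega^2=|k|^2+m_0^2+\int\frac{k\cdot\nabla\mu}{\omega+k\cdot\hv}\,dv .
\end{equation}
It is smooth and radial. The function $\omega^2-|k|^2\ge m_0^2$ is a symbol of order zero, and $\nabla^2\omega\gtrsim\jb k^{-3}\mathrm{Id}$. For $n\ge2$ and $k=k_1+\dots+k_n$,
\begin{equation}\label{subadd}
\omega(k_1)+\dots+\omega(k_n)\ge n\,\omega(k/n)\ge\omega(k)+c\jb k^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
With $z=|k|/\omega$, equation \eqref{disp} reads
\[
\omega^2=q(z):=\frac{\tau_0^2}{1-z^2}+\int\frac{\kappa(y)\,dy}{(1-z^2)(1-y^2z^2)} .
\]
The function $|k|=z\sqrt{q(z)}$ increases from $[0,1)$ onto $[0,\infty)$, which gives existence and uniqueness. Equivalently, $\omega^2-|k|^2=q_*(|k|^2/\omega^2)$, where $q_*$ is smooth and nondecreasing on $[0,1]$ and $q_*(0)=m_0^2$. Implicit differentiation gives smoothness and the symbol bounds.

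Put $S(q)=q''-\frac32q'^2/q$, so that $(q^{-1/2})''=-\frac12q^{-3/2}S(q)$. By Cauchy--Schwarz, $S$ is superadditive on positive functions. The function $\sqrt{(1-z^2)(1-y^2z^2)}$ is concave, as a geometric mean of concave functions. Therefore
\[
S(q)\ge\tau_0^2S\big((1-z^2)^{-1}\big)=2\tau_0^2(1-z^2)^{-3}.
\]
Let $r=q^{-1/2}$. Since $1-z^2\approx\jb k^{-2}$, we have $r\approx\jb k^{-1}$, $0<r-zr'\les\jb k$ and $-r''\gtrsim\jb k^3$. The parametrization $(|k|,\omega)=(z/r,1/r)$ gives
\[
\omega''=-r^3r''(r-zr')^{-3}\gtrsim\jb k^{-3}.
\]
The other eigenvalue $\omega'/|k|$ of the Hessian is an average of $\omega''$.

The first inequality in \eqref{subadd} is convexity. Convexity and $\omega/|k|\to1$ also give $|\nabla\omega|\le1$. Thus for $a\ge1$ we have $\partial_a[a\omega(k/a)]\ge\omega(k/a)-|k/a|\gtrsim\jb k^{-1}$, which gives the second inequality.
\end{proof}

The operators $J_\pm=x\pm t\nabla\omega(D)=e^{\pm it\omega(D)}xe^{\mp it\omega(D)}$ commute with $\partial_t\mp i\omega(D)$. We write $J=J_+$. From now on, $C$ in an exponent or in a count of derivatives denotes an absolute constant.

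\begin{lemma}\label{lem-disp}
Let $0\le M\le5$ be an integer, $1\le s\le t$, $0<\eta<1$, and $I_j=\sum_{i\le j}\|\jb{x/t}^MJ^ia\|_{H^C}$. Then
\begin{gather}
\|\jb{x/t}^Ma\|_{L^\infty}\les t^{-d/2}I_1^{1/4}I_2^{3/4},\qquad\|\jb{x/t}^Ma\|_{L^\infty}\les_\eta t^{-1+\eta}I_1,\label{KS}\\
\|\jb{x/t}^Me^{i(t-s)\omega(D)}a\|_{L^2}\les\|\jb{x/s}^Ma\|_{L^2},\qquad\|e^{it\omega(D)}a\|_{L^4_tL^\infty_x}\les\|a\|_{H^C}.\label{Str}
\end{gather}
\end{lemma}

\begin{proof}
Apply stationary phase on unit frequency balls. The constants grow polynomially in $k$, by Lemma \ref{lem-omega}, so $\|e^{it\omega(D)}a\|_{L^\infty}\les\jb t^{-d/2}\|a\|_{W^{C,1}}$. Since $\jb t^{-d/2}\in L^2_t$, the Strichartz estimate follows from $TT^*$ and Young's inequality. The weighted $L^2$ bound follows from Plancherel's theorem, because $\nabla\omega$ is bounded with all its derivatives.

For $M=0$, apply the decay estimate to $e^{-it\omega(D)}a$ and use $\jb x^{-7/4}\in L^2$. This gives the first bound in \eqref{KS}. For the second, use the interpolated $L^{q'}$--$L^q$ estimate with $d(\frac12-\frac1q)=1-\eta$, the inclusion $\jb x^{-1}L^2\subset L^{q'}$, and Sobolev embedding. For general $M$, apply these bounds to $(x/t)^\alpha a$ with $|\alpha|\le M$. The commutator $[J,(x/t)^\alpha]$ is a sum of lower powers of $x/t$ composed with uniformly bounded multipliers.
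\end{proof}

\subsection{Projection on the Langmuir mode}

Define $\Omega_\pm=\pm\omega(k)+k\cdot\hv$ and
\[
W(k,v)=\frac1{\omega^2-(k\cdot\hv)^2},\qquad\cW a=\int W(D,v)a\,dv,\qquad
\cD(\lambda,k)=1+\int W\frac{ik\cdot\nabla\mu}{\lambda+ik\cdot\hv}\,dv .
\]
With $r=|k|$ and $\zeta=\lambda/r$,
\begin{equation}\label{Dformula}
\cD=1-\int\frac{y^2\kappa(y)\,dy}{(\omega^2-r^2y^2)(\zeta^2+y^2)} .
\end{equation}
In particular $\cD(i\tau,k)\ge1$ for real $\tau$ with $|\tau|>|k|$. Set $A(k)=\cD(\pm i\omega,k)$ and $b(k,v)=(2i\omega A)^{-1}\nabla_v(i\Omega_+)^{-1}$.

For a unit vector $e$, both $|\nabla_v(e\cdot\hv)|$ and $\jb v^{-2}$ are at most $1-(e\cdot\hv)^2$. Hence
\begin{equation}\label{dvfree}
|\partial_v^\beta(k\cdot\hv)|\les_\beta|k|-|k\cdot\hv|\qquad(\beta\ne0).
\end{equation}
Also $|\Omega_\pm|\gtrsim\jb k\jb v^{-2}$. It follows that $A$ is a symbol of order zero, and that
\begin{equation}\label{Wb}
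|\partial_k^\alpha\partial_v^\beta W|+|\partial_k^\alpha\partial_v^\beta b|\les_{\alpha,\beta}\jb v^{C_\alpha}\jb k^{-2-|\alpha|},
\end{equation}
with $C_\alpha$ independent of $\beta$.

\begin{lemma}\label{lem-split}
For a solution of \eqref{VKG}, define $u=u_+$ and $u_-=\bar u$ by
\[
\widehat u=\frac1{2i\omega A}\Big(\partial_t\widehat\phi+i\omega\widehat\phi-\int\frac{\widehat f}{i\Omega_+}\,dv\Big).
\]
Then
\begin{equation}\label{split}
(\partial_t-i\omega(D))u=\int b(D,v)\cdot(f\nabla\phi)\,dv,\qquad\phi+\cW f=A(D)(u_++u_-).
\end{equation}
\end{lemma}

\begin{proof}
The equations give
\begin{align*}
(\partial_t^2+\omega^2)\widehat\phi&=(\omega^2-|k|^2-m_0^2)\widehat\phi-\textstyle\int\widehat f\,dv,\\
(\partial_t-i\omega)\widehat f&=-i\Omega_+\widehat f+ik\cdot\nabla\mu\,\widehat\phi+\nabla_v\cdot\widehat{f\nabla\phi}.
\end{align*}
In $(\partial_t-i\omega)\widehat u$ the density cancels, and the coefficient of $\widehat\phi$ vanishes by \eqref{disp}. Integration by parts in $v$ gives the first identity. The second follows from $\Omega_+^{-1}-\Omega_-^{-1}=2\omega W$.
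\end{proof}

\subsection{Green function}

The linear response to a Hamiltonian $a(t,x,v)$ is
\[
g^{lin}[a](t,x,v)=\int_1^t\nabla_xa(s,x-(t-s)\hv,v)\cdot\nabla\mu(v)\,ds .
\]

\begin{lemma}\label{lem-Green}
The solution of $\psi+\cW g^{lin}[\psi]=Y$ is $\psi=Y+G\star Y$, where $G\star Y=\int_1^tG(t-s)*_xY(s)\,ds$. The kernel satisfies
\[
\|\jb x^5G(t)\|_{L^1}\les1\quad(t\le1),\qquad|\nabla^jG(t,x)|\les_jt^{-1-j-d}\jb{x/t}^{-20}\quad(t\ge1).
\]
\end{lemma}

\begin{proof}
We first show that the right side of \eqref{Dformula} has no zero for $r\ge0$ and $\operatorname{Re}\zeta\ge0$. By \eqref{disp},
\[
(r^2\zeta^2+\omega^2)\cD=r^2(1+\zeta^2)+\tau_0^2+\int\frac{\zeta^2\kappa(y)}{\zeta^2+y^2}\,dy .
\]
Let $\operatorname{Re}\zeta>0$. If $\zeta$ is real, the right side is positive. Otherwise its imaginary part is $\operatorname{Im}(\zeta^2)\big(r^2+\int y^2\kappa|\zeta^2+y^2|^{-2}dy\big)$. This is nonzero unless $\kappa=0$, in which case $\cD=1$. At $\zeta=0$ we have $\cD=(r^2+\tau_0^2)/\omega^2>0$. Let $\zeta=iy_0\ne0$. If $\kappa(y_0)>0$, Plemelj's formula gives $\operatorname{Im}\cD\ne0$. If $\kappa(y_0)=0$, then $\cD\ge1$ by \eqref{kappa}. Since $\cD$ is continuous and tends to $1$ as $r+|\zeta|\to\infty$, we obtain $|\cD|\gtrsim1$.

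The Volterra kernel is
\[
\widehat K(t,k)=\int W\,ik\cdot\nabla\mu\,e^{-itk\cdot\hv}dv=rK_r(rt),\qquad K_r(s)=-\int\frac{y\kappa(y)\sin(sy)}{\omega^2-r^2y^2}\,dy .
\]
The $K_r$ are uniformly Schwartz and vanish at $0$, and their Laplace transform is $\cD-1$. So $\cD^{-1}-1$ and its $\zeta$-derivatives are $O(\jb\zeta^{-2})$ in the closed half plane. Laplace inversion and integration by parts give $|\widehat G(t,k)|\les_n|k|\jb{kt}^{-n}$.

For $\alpha\neq0$, integration by parts in $\hv$ gives $|\partial_k^\alpha\widehat K|\les\jb t^{|\alpha|-1}\jb{kt}^{-n}$. Differentiate the identity $(\delta_0+\widehat G)*_t(\delta_0+\widehat K)=\delta_0$, where $\delta_0$ is the Dirac mass. This writes $\partial_k^\alpha\widehat G$ as a sum of time convolutions of copies of $\delta_0+\widehat G$ and of factors $\partial_k^{\alpha_i}\widehat K$, with $\alpha_i\ne0$ and $\sum\alpha_i=\alpha$. Hence $|\partial_k^\alpha\widehat G|\les\jb t^{|\alpha|-1}\jb{kt}^{-n}$ for all $\alpha$ and $n$. This proves the bound for $t\ge1$.

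For $t\le1$, the function $\widehat K$ is a symbol of order $-1$, so $\jb x^5K(t)$ is bounded in $L^1$. The Neumann series gives the same for $G$.
\end{proof}

\section{Nonlinear framework}\label{sec-frame}

We now define a wave $w$, a slow density $\sigma$, a slow potential $\psi$ and a generating function $\chi$. Each is an explicit function of $(f,\phi,\partial_t\phi)$ at the same time.

\subsection{Polynomials}

A smooth symbol $\fm$, depending on frequencies $\mathbf k=(k_1,\dots,k_j)$ and on some velocity variables, is \emph{admissible} if
\[
|\partial_{\mathbf k}^\alpha\partial_v^\beta\fm|\les_{\alpha,\beta}\jb{\mathbf k}^{C_\alpha}
\]
uniformly in the velocities, with $C_\alpha$ independent of $\beta$. Write $k=\sum k_i$. Let $\tau(\mathbf k)$ be real and admissible, with $|\tau|\ge\omega(k)$. Then $(\tau+k\cdot\hv)^{-1}$ is admissible, by \eqref{dvfree} and $\omega-|k|\gtrsim\jb k^{-1}$. Consequently $W$, $b$ and $\cD(i\tau,k)^{-1}$ are admissible.

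A \emph{monomial} is an expression
\[
M_\fm(a_1,\dots,a_j)=\int e^{ik\cdot x}\,\fm\;\widehat a_1(k_1)\cdots\widehat a_j(k_j)\,d\mathbf k
\]
with $\fm$ admissible. A factor is either a wave $u_\pm$ or $w_\pm$, of degree one, or the density $\sigma$, of degree two. Each $\sigma$ has its own velocity variable, which is integrated out. The symbol may also depend on a free variable $v$. A \emph{polynomial} is a finite sum of monomials. The \emph{charge} $n$ of a monomial is the sum of the signs $\iota_i$ of its wave factors.

We call monomials of type $w_+w_-$ \emph{neutral}. Those of type $www$ or $w\sigma$, with any signs, are \emph{cubic}; their charge is odd. The \emph{oscillatory} monomials are those of type $w_\pm$, $w_+w_+$ or $w_-w_-$, together with the cubic ones. To these we attach the frequency
\[
\tau=\sum\iota_i\omega(k_i)\quad\text{in degrees one and two},\qquad\tau=n\,\omega(k/n)\quad\text{in degree three}.
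\]
By \eqref{subadd}, $|\tau|\ge\omega(k)$. Let $\cT_0$ multiply the symbol by $i(\tau+k\cdot\hv)$. It is invertible on oscillatory polynomials.

Given oscillatory polynomials $a$ and $a'$, with $a'$ independent of $v$, the system
\begin{equation}\label{homol}
\cT_0\chi=P+a,\qquad P+\cW(\nabla_x\chi\cdot\nabla\mu)=a'
\end{equation}
has an oscillatory polynomial solution with $P$ independent of $v$. Indeed, after $\chi$ is eliminated, the symbol of $P$ appears multiplied by $\cD(i\tau,k)\ge1$. Real $a,a'$ give real $P,\chi$.

Finally, let $\Phi=\sum\iota_i\omega(k_i)-\omega(k)$, the sum being over wave factors. Then
\begin{equation}\label{nonres}
1/\Phi\ \text{ is admissible for two wave factors, and for cubic monomials with }n\ne1 .
\end{equation}
In these cases, either all terms of $\Phi$ have the same sign, or one term has the sign opposite to two or three others and \eqref{subadd} applies.

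\begin{lemma}\label{lem-null}
Consider a neutral or cubic monomial. By a \emph{modification} we mean a sum of monomials of the same type, in each of which at most one factor is changed, from $w_\iota$ to $J_\iota w_\iota$ or from $\sigma$ to $t\nabla_x\sigma$. Let $\Sigma$ be the subspace where all the $\iota_ik_i$ of wave factors agree and the frequency of $\sigma$, if present, is zero.
\begin{enumerate}
\item[(a)] If $\fm$ vanishes on $\Sigma$, then $tM_\fm$ is a modification. This applies to $\nabla_xZ$ for neutral $Z$.
\item[(b)] If the charge is one, then $JM_\fm$ is a modification.
\end{enumerate}
These identities hold for arbitrary functions as factors, so they can be iterated.
\end{lemma}

\begin{proof}
For each $i$ we have $xM_\fm=M_\fm(\dots,xa_i,\dots)+M_{\fm'}$, where $\fm'$ is a constant multiple of $\nabla_{k_i}\fm$. Subtracting two such identities shows that the symbol $t\big(\nabla\omega(\iota_ik_i)-\nabla\omega(\iota_jk_j)\big)\fm$ gives a modification. By Lemma \ref{lem-omega}, $\iota_ik_i-\iota_jk_j$ is an admissible matrix times this difference of gradients. Taylor's formula transverse to $\Sigma$ proves (a). For (b), choose $i$ with $\iota_i=+$ and apply (a) to $(\nabla\omega(k)-\nabla\omega(k_i))\fm$.
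\end{proof}

\subsection{The normal form variables}

\emph{The wave.} In the right side of the first equation of \eqref{split}, replace $\phi$ by $u_++u_-$ and $f$ by $\sum_\pm(\nabla\mu\cdot D)\Omega_\pm^{-1}u_\pm$. Divide the symbols of the resulting quadratic polynomial by $i\Phi$, and call the result $Q(u)$. Set
\[
w=w_+=u-Q(u),\qquad w_-=\bar w .
\]
Repeated substitution gives $u=w+U_2+U_3+U_4$. Here $U_2$ and $U_3$ are polynomials in $w_\pm$ of degrees two and three, and $U_4$ is a polynomial in $u_\pm,w_\pm$ of degree at least four.

We construct real oscillatory polynomials $P_j,\chi_j$ of degree $j=1,2,3$, and set $\chi=\chi_1+\chi_2+\chi_3$. Let $f_j$ be the part of degree $j$ in
\[
-\{\mu,\chi\}+\tfrac12\{\{\mu,\chi\},\chi\}-\tfrac16\{\{\{\mu,\chi\},\chi\},\chi\}.
\]
Thus $f_j-\nabla_x\chi_j\cdot\nabla\mu$ depends only on the $\chi_i$ with $i<j$.

\emph{Degree one.} Let $P_1=w_++w_-$ and $\chi_1=\cT_0^{-1}P_1$. By the definition of $A$, we have $P_1+\cW f_1=AP_1$.

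\emph{Degree two.} Let $Z$ be the neutral part of $\frac12\{P_1,\chi_1\}$; this is the ponderomotive potential. Let $Z_0$ be the neutral part of $A(U_2+\bar U_2)-\cW f_2$, which does not involve $\chi_2$. Use \eqref{homol} to solve
\begin{equation}\label{deg2}
\cT_0\chi_2=P_2+\tfrac12\{P_1,\chi_1\}-Z,\qquad P_2+Z_0+\cW f_2=A(U_2+\bar U_2),
\end{equation}
and define
\[
\sigma=f-f_1-f_2 .
\]
By \eqref{split}, $\phi$ is now a polynomial, and its only term without a wave factor is $-\cW\sigma$. The choice of $Q$ cancels the terms of degree two in the equation for $w$. Hence
\begin{equation}\label{eq-w}
(\partial_t-i\omega(D))w=R=R_3+R_4,
\end{equation}
with $R_3$ cubic and $R_4$ of degree at least four. The only monomial of $R_4$ without a wave factor is $-\int b(D,v)\cdot(\sigma\,\cW\nabla_x\sigma)\,dv$.

\emph{Degree three.} With $R_{3,+}=R_3$ and $R_{3,-}=\bar R_3$, solve
\begin{equation}\label{deg3}
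\begin{aligned}
&\cT_0\chi_3=P_3-\sum_\pm(i\Omega_\pm)^{-1}R_{3,\pm}+\{P_2-\tfrac12\cT_0\chi_2,\chi_1\}+\tfrac12\{P_1,\chi_2\}+\tfrac13\{\{P_1,\chi_1\},\chi_1\},\\
&P_3+\cW(f_3-\{\sigma,\chi_1\})=A(U_3+\bar U_3).
\end{aligned}
\end{equation}
The term $\cW\{\sigma,\chi_1\}$ is cubic after an integration by parts in $v$.

The slow potential is $\psi=\phi-P_1-P_2-P_3$. By \eqref{split}, \eqref{deg2} and \eqref{deg3},
\begin{equation}\label{eq-psi}
\psi+\cW\big(\sigma-f_3+\{\sigma,\chi_1\}\big)=Z_0+A(U_4+\bar U_4).
\end{equation}
We also have
\begin{equation}\label{eq-sigma}
\cT\sigma=\nabla_x(\psi+Z)\cdot\nabla\mu-\{\sigma,\phi\}+(\text{a polynomial of degree}\ge3),
\end{equation}
where the last symbols decay rapidly in $v$. Indeed, $\cT$ is a derivation of the bracket, and $\cT\chi_j=\cT_0\chi_j$ for $j=1,2$ up to terms containing $R$. The terms of degree one cancel. The remaining terms of degree two are
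\[
\tfrac12\big(\{\{\mu,\chi_1\},P_1\}-\{\{\mu,P_1\},\chi_1\}+\{\mu,\{P_1,\chi_1\}\}\big),
\]
which vanishes by the Jacobi identity.

\section{Nonlinear iterative scheme}\label{sec-scheme}

\subsection{Norms}

Densities, such as $f$ and $\sigma$, are measured through their velocity averages:
\[
|a|_r(t,x)=\sup\Big\{\Big|\int\theta(v)a(t,x,v)\,dv\Big|:\ |\partial^\beta\theta|\le\jb v^{\nu_0}\text{ for }|\beta|\le r\Big\}.
\]
Inside a norm in $x$, a density is measured by $|\cdot|_4$ unless we say otherwise. A Hamiltonian, such as $Z$ or $\chi$, is measured in $C^4_b(\RR^d_v)$. Let $\Delta_j$, $j\ge0$, be the inhomogeneous Littlewood--Paley projections. Set $\varpi=\jb{x/t}^{-4}$ and
\begin{gather*}
[a]_p(t)=t^{-d/p}\|\jb{x/t}^5a(t)\|_{L^p},\qquad\|a\|_{(s)}=\sup_j2^{js}\|\Delta_ja\|_{L^2},\\
\av H_m=\sup_{1\le t\le T}t^{m-1}\int_{\max(1,t/2)}^tH(s)\,ds,\qquad\av a_m=\av{\,[a]_\infty}_m .
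\end{gather*}
In the first norm $p$ is always $2$ or $\infty$. In time integrals against powers, a function with $\av H_m\les1$ can be treated as $t^{-m}$, by dyadic summation.

By \eqref{Wb}, we can fix $\nu_0$ so that the kernels $K_j(x,v)$ of $\Delta_jW(D,v)$ and $\Delta_jb(D,v)$ satisfy
\begin{equation}\label{kernel}
\int\jb x^8\sup_v\jb v^{-\nu_0}|\partial_v^\beta K_j|\,dx\les_\beta2^{-2j}.
\end{equation}
Thus the two velocity averages in \eqref{split} gain two derivatives in $\|\cdot\|_{(s)}$. Also $\cW$ and $\nabla\cW$ are bounded on our weighted $L^p$ spaces, whichever $|\cdot|_r$ is used for the input.

An admissible symbol divided by $\prod\jb{k_i}^{2C}$ has a kernel that is integrable against a weight of degree $20$, with values in $C^r_b$ for every $r$. So \emph{monomials obey H\"older's inequality with a loss of $C$ derivatives}. A weight up to $\varpi^{-2}$ may be distributed among the factors as we wish, and density factors may be measured in any $|\cdot|_r$. We use this without further comment.

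\subsection{Bootstrap assumptions}

Let $\gamma=1/8$ and $\gamma'=1/5$, so that $\gamma<\gamma'<2\gamma=1/4$. Fix $\nu$ large compared with $\nu_0$, and a large absolute integer $N_1$. Then choose $\delta_1\ll\delta_2\ll\delta_3\ll\delta$, then $N$ large, and then $n_0$ large. Finally let $\eps=K\eps_0$ and $\eps_1=\eps_0+\eps^2$. Implicit constants do not depend on $K$, $\eps_0$ or $T$. Taking $K$ large and then $\eps_0$ small makes $\eps_1/\eps$ as small as we like.

We assume on $[1,T]$ that
\begin{gather}
[u]_2+[u]_\infty+[Jw]_2\le\eps t^{-d/2},\qquad[J^2w]_2\le\eps t^{-d/2+\delta_3},\label{B1}\\
[\sigma]_\infty\le\eps t^{-2+\delta_1},\qquad[\nabla_x\sigma]_2\le\eps t^{-3+\delta_2},\qquad[\nabla_x\sigma]_\infty\le\eps t^{-3+\delta_3},\label{B2}\\
\av{\nabla^2\psi}_{3+\gamma}+\av{\nabla^3\psi}_{3+\gamma'}\le\eps,\label{B3}\\
\|u\|_{(N)}+\|f\|_{(N)}\le\eps t.\label{B4}
\end{gather}
We write $a=\cO(m)$ if $|a|\les\eps t^{-m+C\delta_3}\varpi$, and $a=\cO_2(m)$ if $|a|\les\eps^2t^{-m+C\delta_3}\varpi^2$. The notation includes the same bounds for derivatives up to order $N_1-C$, in $x$ for densities and in $(x,v)$ for Hamiltonians.

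\begin{lemma}\label{lem-conseq}
The following bounds hold together with $N_1-C$ derivatives in $x$, with $\partial_t\sigma$ measured in $|\cdot|_5$:
\begin{gather*}
|u|+|w|\les\eps t^{-d/2+C\delta_1}\varpi,\qquad\|\varpi^{-1}(u,w,Jw)\|_{L^2}\les\eps t^{C\delta_1},\qquad\|\varpi^{-1}J^2w\|_{L^2}\les\eps t^{C\delta_3},\\
|\sigma|_4\les\eps t^{-2+C\delta_1}\varpi,\qquad\|\varpi^{-1}\nabla_{t,x}\sigma\|_{L^2}\les\eps t^{d/2-3+C\delta_2}.
\end{gather*}
Moreover $Jw=\cO(1)$, $\psi=\cO(2)$, and $\nabla_{t,x}\sigma,\nabla\psi=\cO(3)$. Every neutral polynomial satisfies $Z=\cO_2(2)$ and $\nabla_xZ=\cO_2(3)$.
\end{lemma}

\begin{proof}
By \eqref{B4}, the functions $u$, $w$, $\sigma$ and $\jb{x/t}^{-2}J^iw$, $i\le2$, are bounded by $\eps t^C$ in $L^2\cap L^\infty$, with $N-C$ derivatives. Interpolate each Littlewood--Paley piece between this bound and \eqref{B1}--\eqref{B2}, with exponent $O(N_1/N)$ on the high norm. For large $N$ this gives $N_1$ derivatives, at the cost of $t^{\delta_1}$ and of one power of $\jb{x/t}$. The bounds on $w$ follow from $w=u-Q(u)$, and \eqref{KS} gives $Jw=\cO(1)$.

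Lemma \ref{lem-null}(a) now gives $\nabla_xZ=\cO_2(3)$ and $\|\varpi^{-1}\nabla_xZ\|_{L^2}\les\eps^2t^{-1-d/2+C\delta_1}$. A polynomial of degree at least three is bounded by $\eps^2t^{-3+C\delta_1}\varpi^2$. The claims for $\psi$ and $\partial_t\sigma$ then follow from \eqref{eq-psi} and \eqref{eq-sigma}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The next three propositions are proved under \eqref{B1}--\eqref{B4}, in the order stated.

\begin{proposition}\label{prop-wave}
Together with $N_1-C$ derivatives in $x$,
\begin{gather*}
[u]_p+[w]_p+[Jw]_2\les\eps_1t^{-d/2},\qquad[J^2w]_2\les\eps_1t^{-d/2+C\delta_2},\\
[Jw]_\infty\les\eps_1t^{-1+C\delta_2},\qquad\|J^2w\|_{L^4([1,t];L^\infty)}\les\eps_1t^{C\delta_2}.
\end{gather*}
If $T=\infty$, then $\|w-e^{it\omega(D)}w_\infty\|_{H^2}\les\eps_1t^{-1+C\delta_3}$ for some $w_\infty\in H^2$.
\end{proposition}

\begin{proposition}\label{prop-density}
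We have
\begin{gather*}
[\sigma]_\infty\les\eps_1t^{-2+\delta_1},\qquad[\nabla_x\sigma]_2\les\eps_1t^{-3+C\delta_1},\qquad[\nabla_x\sigma]_\infty\les\eps_1t^{-3+C\delta_2},\\
\av{\nabla^2\psi}_{3+\gamma}+\av{\nabla^3\psi}_{3+\gamma'}\les\eps_1,\qquad[\nabla\psi]_\infty+[\nabla^2\psi]_\infty\les\eps_1t^{-d}.
\end{gather*}
\end{proposition}

\begin{proposition}\label{prop-top}
We have $\|u\|_{(2N)}+\|f\|_{(2N)}\les\eps t$.
\end{proposition}

Standard energy estimates give a unique local solution, continuous in time with values in the space of the data. It continues as long as $\|\phi\|_{H^{10}}$ stays bounded. Indeed, this norm controls six derivatives of $f$ through the transport equation, and at each higher order the energy inequality is linear in the top norm. By \eqref{split}, the bound \eqref{B4} controls $\|\phi\|_{H^{10}}$.

For large $K$, the bootstrap assumptions hold near $t=1$. The first two propositions improve \eqref{B1}--\eqref{B3} by a factor $1/2$. Since $f=f_1+f_2+\sigma$, they also give $\|u\|_{(0)}+\|f\|_{(0)}\les\eps_1$. Interpolation with Proposition \ref{prop-top} yields $\|u\|_{(N)}+\|f\|_{(N)}\les(\eps\eps_1t)^{1/2}$, which improves \eqref{B4}. Hence the solution is global and all the bounds hold for $T=\infty$.

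Set $E^{osc}_\pm=-\nabla w_\pm$ and $E^r=-\nabla(P_2+P_3+\psi)$. By Proposition \ref{prop-wave}, $P_2$ and its derivatives are bounded by $\eps_1^2t^{-d}\varpi$. By Lemma \ref{lem-conseq}, $P_3$ and its derivatives are bounded by $\eps^2t^{-d/2-2+C\delta_1}\varpi\le\eps^2t^{-d}\varpi$. With the bounds on $w$ and $\psi$, this proves \eqref{main-decay} and \eqref{main-scatt}. \qed

\section{Decay of the oscillatory field}\label{sec-wave}

\begin{proof}[Proof of Proposition \ref{prop-wave}]
All estimates below hold with $N_1-C$ derivatives. Write $R_3=R^{res}+R^{nr}$, where $R^{res}$ collects the monomials of charge one. By \eqref{nonres}, dividing the symbols of $R^{nr}$ by $i\Phi$ gives a cubic polynomial $Q_3$. Then $\tilde w=w-Q_3$ solves
\[
(\partial_t-i\omega(D))\tilde w=\tilde R:=R^{res}+R'.
\]
Here $R'$ consists of $R_4$ and of the monomials of $-Q_3$ in which one $w_\pm$ is replaced by $R$ or $\bar R$, or $\sigma$ by $\partial_t\sigma$.

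We apply Lemma \ref{lem-conseq}. In monomials of type $w\,\partial_t\sigma$ or $\sigma\nabla_x\sigma$, we put the differentiated density in $L^2$. In the others we put $R$ or a wave factor in $L^2$. This gives
\[
\|\varpi^{-2}(R,Q_3)\|_{L^2}\les\eps^2t^{-2+C\delta_2},\qquad\|\varpi^{-2}R'\|_{L^2}+\|\varpi^{-2}Q_3\|_{L^\infty}\les\eps^2t^{-3+C\delta_2}.
\]
On $R'$ and $Q_3$ we let each $J$ cost a factor $t\jb{x/t}$. The weight $\varpi^{-2}$ allows this twice. In particular, $Q_3$ satisfies all the bounds claimed for $w$.

To $R^{res}$ we apply Lemma \ref{lem-null}(b), at most twice. The resulting monomials have the types
\[
J^iw\cdot w\cdot w,\quad J^iw\cdot\sigma\quad(i\le2),\qquad Jw\cdot Jw\cdot w,\qquad J^iw\cdot t\nabla_x\sigma\quad(i\le1),\qquad w\cdot t^2\nabla_x^2\sigma .
\]
In all but the last we put the first factor in $L^2$, and obtain $\eps^2t^{-2+C\delta_3}$. The last occurs only in $J^2R^{res}$. There we put $\nabla_x^2\sigma$ in $L^2$, and obtain $\eps^2t^{-d/2}t^2t^{d/2-3}t^{C\delta_2}$. Altogether,
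\begin{equation}\label{source}
\sum_{i\le1}\|\jb{x/t}^5J^i\tilde R\|_{L^2}\les\eps^2t^{-2+C\delta_3},\qquad\|\jb{x/t}^5J^2\tilde R\|_{L^2}\les\eps^2t^{-1+C\delta_2}.
\end{equation}

Duhamel's formula and \eqref{Str} give the $L^2$ bounds, the $L^4L^\infty$ bound and scattering. The second inequality in \eqref{KS} then bounds $[Jw]_\infty$. Next apply the first inequality in \eqref{KS} to $e^{i(t-s)\omega(D)}\tilde R(s)$. By \eqref{Str} and \eqref{source},
\[
[\tilde w]_\infty\les t^{-d/2}\Big(\eps_0+\eps^2\int_1^ts^{-5/4+C\delta_3}ds\Big)\les\eps_1t^{-d/2}.
\]
Finally $u=w+Q(u)$ and $Q(u)=\cO_2(d)$.
\end{proof}

Proposition \ref{prop-wave} and Lemma \ref{lem-null}(a) give, for any neutral polynomial $Z$ and its derivatives,
\begin{equation}\label{Zbounds}
\begin{gathered}
[Z]_p\les\eps^2t^{-d},\qquad[\nabla_xZ]_2\les\eps^2t^{-1-d},\\
[\nabla_xZ]_\infty\les\eps^2t^{-2-d/2+C\delta_2},\qquad\av{\nabla_x^2Z}_{13/4-C\delta_2}\les\eps^2 .
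\end{gathered}
\end{equation}
In the last bound the worst term is $t^{-2}J^2w\cdot w$. We put the weight on $w$ and use H\"older's inequality in time.

\section{Characteristics}\label{sec-char}

For use in Section \ref{sec-top}, we treat two cases together. In the \emph{exact case} the potential is $\phi$. We then set $\lambda=1$ and take at most $N_1-C$ derivatives.

In the \emph{truncated case} the potential is $\vartheta(D)\phi$. Here $\vartheta$ is real, even and supported in $|k|\le\lambda$, with $\lambda\ge1$ and $|\partial^\alpha\vartheta|\les\lambda^{-|\alpha|}$. Then $F$ denotes the solution of the linear Vlasov equation with this potential and with data $F_0$, and we take at most $n_0-C$ derivatives. We apply $\vartheta(D)$ to $\phi$, $P_j$, $\psi$ and $R$, keeping their names. We define $\chi_1$, $Z$, $\chi_2$ and $\chi_3$ as before, using only the first equations of \eqref{deg2} and \eqref{deg3}. All symbols are admissible uniformly in $\lambda$, and $\chi$ has spatial frequencies $|k|\le3\lambda$. All estimates below are uniform in $\lambda$.

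\subsection{Oscillation centers}

By Proposition \ref{prop-wave}, Lemma \ref{lem-conseq} and Bernstein's inequality,
\begin{equation}\label{chi}
|\nabla_{x,v}^j\chi|\les\eps t^{-1}\lambda^{(j-4)_+}\varpi .
\end{equation}
Here we use that $v$-derivatives of admissible symbols cost no $x$-derivatives.

For fixed $t$, let $\Psi_t^\theta$ be the flow of the vector field $(\nabla_v\chi,-\nabla_x\chi)$, and let $\Psi=\Psi_t=\Psi_t^1$. These maps are canonical. For $|\theta|\le1$, differentiating the flow equation gives
\begin{equation}\label{Psi}
|\nabla^j_{x,v}(\Psi^\theta-\mathrm{Id})|\les\eps t^{-1}\lambda^{(j-3)_+}\varpi .
\end{equation}
Define
\[
g=F\circ\Psi-\mu,\qquad z=x-t\hv,\qquad L=\nabla_v+t(\nabla_v\hv)\nabla_x,\qquad\Gamma=(\nabla_x,t^{-1}L).
\]
In the canonical coordinates $(z,v)$, the operators $\cT,\nabla_x,L$ become $\partial_t,\nabla_z,\nabla_v$. So they commute, they are derivations of the bracket, and
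\begin{equation}\label{bracket}
|\{a,a'\}|\les t\,|\Gamma a|\,|\Gamma a'| .
\end{equation}

\begin{lemma}\label{lem-h}
The function $g$ solves
\begin{equation}\label{eq-g}
\cT g+\{g,h\}=\nabla_xh\cdot\nabla\mu,\qquad h=\psi+Z+\cO_2(4).
\end{equation}
For $j\ge1$ we have $|\Gamma^jh|\les\eps t^{-3+C\delta_3}\lambda^{(j-3)_+}\varpi$. Moreover
\[
\sum_{j=2,3}\big(|\Gamma^jh|+|\nabla_v\Gamma^jh|\big)\le H_2(t)\varpi,\qquad|\Gamma^3h|\le H_3(t)\varpi,
\]
where $H_2\ge\eps t^{-7/2}$ and $\av{H_2}_{3+\gamma}+\av{H_3}_{3+\gamma'}\les\eps$.
\end{lemma}

\begin{proof}
For any function $a$ we have $\partial_\theta(a\circ\Psi^\theta)=\{a,\chi\}\circ\Psi^\theta$. Adjoin a variable $p_t$ conjugate to $t$, and apply this to the extended Hamiltonian $p_t+\jb v+\phi$. Since $\{p_t+\jb v,\chi\}=-\cT\chi$, the function $F\circ\Psi$ is transported by the Hamiltonian $\jb v+h$, where
\begin{align*}
h&=\phi\circ\Psi-\int_0^1(\cT\chi)\circ\Psi^\theta d\theta\\
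&=\phi-\cT\chi+\{\phi-\tfrac12\cT\chi,\chi\}+\tfrac12\{\{\phi-\tfrac13\cT\chi,\chi\},\chi\}+\cO_2(4).
\end{align*}
By \eqref{eq-w},
\[
\cT\chi_1=P_1+\sum_\pm(i\Omega_\pm)^{-1}R_{3,\pm}+\cO_2(4),\qquad\cT\chi_2=\cT_0\chi_2+\cO_2(4).
\]
The difference $\cT\chi_3-\cT_0\chi_3$ consists of terms containing $R$ or $\partial_t\sigma$, and of cubic monomials whose symbols contain the factor $\sum\iota_i\omega(k_i)-n\omega(k/n)$. This factor vanishes on $\Sigma$. So the difference is $\cO_2(4)$, by Lemmas \ref{lem-null} and \ref{lem-conseq}. Also $\{\psi,\chi\}=\nabla\psi\cdot\nabla_v\chi=\cO_2(4)$. Now \eqref{deg2} and \eqref{deg3} give \eqref{eq-g}.

In particular $h=\cO(2)$ and $\nabla_xh=\cO(3)$, which bounds $\Gamma^jh$ for $j\le N_1-C$. In the truncated case, the explicit terms of the expansion have frequencies $O(\lambda)$, so each further derivative costs at most $\lambda$. The Taylor remainder is an integral of brackets with four factors, again of frequency $O(\lambda)$, composed with $\Psi^\theta$. It is handled by \eqref{Psi} and the chain rule.

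For $j=2,3$, any term of $\Gamma^jh$ other than $\nabla_x^jh$ times a smooth bounded function of $v$ is $\cO(4)$. The last claims thus follow from \eqref{B3} and \eqref{Zbounds}.
\end{proof}

Along the characteristics of \eqref{eq-g},
\begin{equation}\label{zv}
|\dot v|=|\nabla_xh|\les\eps t^{-3+C\delta_3},\qquad|\dot z|=|Lh|\les\eps t^{-2+C\delta_3}.
\end{equation}
So $z$ and $v$ vary by $O(\eps)$. By \eqref{Psi}, the same holds along the characteristics of $F$. Note that $\varpi\approx\jb{z/t}^{-4}$.

Put $\ell=\min(t,\jb z)$. Let $0<a<4$, $\av H_{a+1}\les1$ and $1\le s\le t$. For fixed $z$, distinguishing times before and after $\jb z$ gives
\begin{equation}\label{time}
\int_1^tH(s)\jb{z/s}^{-4}ds\les\ell^{-a}\varpi,\qquad\min(s,\jb z)^{-a}\jb{z/s}^{-4}\les\ell^{-a}\varpi .
\end{equation}
For fixed $x$, the change of variables $v\mapsto z$ gives, if $a\ne d$,
\begin{equation}\label{vel}
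\int\ell^{-a}\jb v^{-\nu/2}dv\les t^{-\min(a,d)},\qquad\int\jb{z/s}^{-4}\jb v^{-\nu/2}dv\les(s/t)^d\varpi .
\end{equation}

\subsection{Derivative bounds}

At $t=1$ the function $\chi$ is a polynomial in the data. Hence
\begin{equation}\label{g1}
|\nabla_{x,v}^jg(1)|\les\eps_0\lambda^{(j-3)_+}\jb x^{-20}\jb v^{-\nu}.
\end{equation}

\begin{lemma}\label{lem-g}
We have
\begin{equation}\label{g-crude}
|\Gamma^jg|\les\eps\lambda^j\ell^{-2+C\delta_3}\varpi\jb v^{-\nu},
\end{equation}
and the factor $\lambda^j$ may be omitted for $j\le2$. In addition,
\begin{equation}\label{g-fine}
|\Gamma g|\les\eps\ell^{-2-\gamma}\varpi\jb v^{-\nu},\qquad|Lg|+|\Gamma Lg|\les\eps\ell^{-1-\gamma}\varpi\jb v^{-\nu}.
\end{equation}
\end{lemma}

\begin{proof}
Apply $\partial_x^\alpha L^\beta$ to \eqref{eq-g}, with $|\alpha|+|\beta|=j$. By \eqref{bracket}, along a characteristic,
\begin{equation}\label{commuted}
\Big|\frac d{ds}\partial_x^\alpha L^\beta g\Big|\les s^{|\beta|}\Big(|\Gamma^j(\nabla_xh\cdot\nabla\mu)|+s\sum_{i=1}^j|\Gamma^ig|\,|\Gamma^{j-i+2}h|\Big).
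\end{equation}
Integrate from $1$ to $t$ and divide by $t^{|\beta|}\lambda^j$. By \eqref{time}, the data and the first term contribute $\eps\ell^{-2+C\delta_3}\varpi\jb v^{-\nu}$. Since $i+(j-i-1)_+\le j$, the sum is bounded by $\eps s^{-2+C\delta_3}\sum_i\lambda^{-i}|\Gamma^ig|$. Gr\"onwall's lemma proves \eqref{g-crude}. For $j\le2$, no power of $\lambda$ occurs.

Now let $j\in\{1,2\}$. By Lemma \ref{lem-h} and \eqref{g-crude}, the right side of \eqref{commuted} is at most a constant times
\[
s^{|\beta|}H_2(s)\,\varpi\jb v^{-\nu}\big(1+s\,\ell^{-2+C\delta_3}\varpi\big).
\]
For $|\beta|\le1$, \eqref{time} gives $|\partial_x^\alpha L^\beta g|\les\eps\ell^{|\beta|-2-\gamma}\varpi\jb v^{-\nu}$. For $|\beta|=2$, bound one factor $s$ by $t$; this gives $|L^2g|\les\eps t\ell^{-1-\gamma}\varpi\jb v^{-\nu}$. Since $\ell\le t$, \eqref{g-fine} follows.
\end{proof}

\subsection{Straightening}

\begin{lemma}\label{lem-flow}
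Let $(X,V)$ be the position at time $s<t$ of the characteristic through $(t,x,v)$, and write $X=x-(t-s)p$. Then
\begin{equation}\label{close}
|V-v|+|p-\hv|+|\nabla_v(p-\hv)|\le e
\end{equation}
for all $v$, where $e\les\eps s^{-1-\gamma}\varpi(t,x)$ for the characteristics of $g$. For the characteristics of $F$, and $t-s\ge1$, one can take $e\les\eps s^{-1}$.
\end{lemma}

\begin{proof}
Consider first the flow of $g$. The bounds on $V-v$ and $p-\hv$ follow from $\nabla_xh=\cO(3)$ and $\nabla_vh=\cO(2)$. Linearize the equations $\dot z=Lh$ and $\dot v=-\nabla_xh$. A variation satisfies
\[
|\delta\dot z|+s|\delta\dot v|\les sH_2(s)\big(|\delta z|+s|\delta v|\big).
\]
Integrating backward from $t$ gives
\begin{equation}\label{linflow}
|\nabla_xX|+s|\nabla_xV|\les1,\qquad|\nabla_vX|+s|\nabla_vV|\les t .
\end{equation}
Hence $|\nabla_vV-\mathrm{Id}|\les t\varpi\int_s^tH_2\les\eps ts^{-2-\gamma}\varpi$. Since $\dot X=\hat V+\nabla_vh$, the same bound holds for $\nabla_v(\dot X-\hv)$. Now $p$ is the average of $\dot X$ over $[s,t]$, and $(t-s)^{-1}\int_s^tt\tau^{-2-\gamma}d\tau\les s^{-1-\gamma}$. This proves the first claim. It also shows that $|\nabla_v(X,V)|\les t-s$ for $t-s\ge1$.

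The flow of $F$ is the flow of $g$, preceded by $\Psi_t^{-1}$ and followed by $\Psi_s$. Both maps are $O(\eps/s)$-close to the identity in $C^1$. By \eqref{linflow} and the last remark, they change $X$ and $\nabla_vX$ by $O(\eps(t-s)/s)$, and $V$ by $O(\eps/s)$.
\end{proof}

\begin{lemma}\label{lem-straight}
Assume \eqref{close} with $e$ small. Let $|\theta|+|\nabla\theta|\les\jb v^{\nu_0+6}$ and $|a(y,v)|+|\nabla_va(y,v)|\le B(y)\jb v^{-\nu}$. With $X^0=x-(t-s)\hv$,
\[
\Big|\int\theta(v)\big(a(X,V)-a(X^0,v)\big)dv\Big|\les e\int\big(B(X)+B(X^0)\big)\jb v^{-\nu/2}dv .
\]
\end{lemma}

\begin{proof}
Let $\rho=e^{-1/6}$. Near $\hv$, the inverse of $v\mapsto\hv$ has first and second derivatives $O(\jb v^3)$ and $O(\jb v^5)$. So for $|v|\le2\rho$ we can write $p=\hat\Xi$, with
\[
|\Xi-v|+|\nabla\Xi-\mathrm{Id}|\les e\jb v^5\les e^{1/6}.
\]
Cut off $\Xi-v$ between $|v|=\rho$ and $|v|=2\rho$. This produces a diffeomorphism of $\RR^d$, still called $\Xi$, with the same bounds. Then
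\[
\int\theta(v)a(X^0,v)\,dv=\int\theta(\Xi)\,a(x-(t-s)\hat\Xi,\Xi)\det\nabla\Xi\,dv .
\]
The last integrand differs from $\theta(v)a(X,V)$ by at most a constant times
\[
e\jb v^{-\nu/2}\big(B(X)+B(x-(t-s)\hat\Xi)\big).
\]
For $|v|\le\rho$ this holds because the spatial arguments agree. For $|v|\ge\rho$ it holds because $1\le e\jb v^6$. Changing variables back completes the proof.
\end{proof}

\subsection{Scattering}

\begin{proof}[Proof of Corollary \ref{cor}]
We are in the exact case, with $T=\infty$. By \eqref{zv}, the coordinates $v$ and $z$ of an oscillation center converge at the rates $t^{-2+C\delta_3}$ and $t^{-1+C\delta_3}$. By Proposition \ref{prop-wave}, $\Psi-\mathrm{Id}=O(\eps t^{-d/2})$. This proves the claim on trajectories.

By \eqref{eq-g} and Lemma \ref{lem-g}, we have $|\cT g|\les\eps t^{-2+C\delta_3}$, and $\cT\nabla_xg$ and $\cT Lg$ are bounded by the integrable function $\eps t^{-2+C\delta_3}+t^2H_2$. So in the coordinates $(z,v)$, the function $\mu+g$ converges in $C^1_b$ to some $F_\infty$, and uniformly at the rate $t^{-1+C\delta_3}$. Finally $F=(\mu+g)\circ\Psi^{-1}$ and $v^\sharp=v+\nabla_x\chi_1$. The conclusion follows from
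\[
\Psi^{-1}(x,v)=\big(x+O(\eps t^{-1}),\ v^\sharp+O(\eps t^{-2+C\delta_3})\big).\qedhere
\]
\end{proof}

\section{Density decay estimates}\label{sec-density}

This section proves Proposition \ref{prop-density}. We are in the exact case throughout.

\subsection{The nonlinear response}

Let $g^{nl}=g-g^{lin}[h]$ and $m_*=1+\min(d,2+2\gamma)$. Thus $m_*=3$ for $d=2$, and $m_*=13/4$ for $d=3$.

\begin{lemma}\label{lem-nl}
We have
\[
|g^{nl}|_1\les\eps_1t^{-d}\varpi^2,\qquad|\nabla_xg^{nl}|_2\les\eps_1t^{-m_*}\varpi^2,\qquad|\nabla_x^2g^{nl}|_3\les\eps_1t^{-3-\gamma'}\varpi^2 .
\]
\end{lemma}

\begin{proof}
Write $\nabla_x=t^{-1}(\nabla_v\hv)^{-1}(L-\nabla_v)$ and integrate by parts in $v$. It then suffices to prove, for $\theta$ as in Lemma \ref{lem-straight},
\begin{equation}\label{goal}
\Big|\int\theta L^ig^{nl}dv\Big|\les\eps_1t^{-c_i}\varpi^2,\qquad(c_0,c_1,c_2)=(d,\ m_*-1,\ 1+\gamma').
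\end{equation}
Let $a_i=L^i(\nabla_xh\cdot\nabla\mu)$. Apply $L^i$ to \eqref{eq-g} and integrate along characteristics:
\[
L^ig^{nl}=(L^ig)(1,X,V)+\int_1^t\big(a_i(s,X,V)-a_i(s,X^0,v)\big)ds-\int_1^tS_i(s,X,V)\,ds .
\]
Here $S_0=0$, $S_1=\{g,Lh\}$ and, schematically, $S_2=\{g,L^2h\}+2\{Lg,Lh\}$.

\emph{Initial data.} By \eqref{g1}, the first term is bounded by $\eps_0\jb z^{-12}\varpi^2\jb v^{-\nu}$. It contributes $\eps_0t^{-d}\varpi^2$.

\emph{Deflection.} We have $|a_0|+|\nabla_va_0|\les\eps s^{-3+C\delta_3}\varpi\jb v^{-\nu}$, and $|a_i|+|\nabla_va_i|\les s^iH_2\varpi\jb v^{-\nu}$ for $i=1,2$. By Lemmas \ref{lem-flow} and \ref{lem-straight} and by \eqref{vel}, the second term contributes at most
\[
\eps^2t^{-d}\varpi^2\int_1^ts^{d-4-\gamma+C\delta_3}ds\quad(i=0),\qquad\eps t^{-d}\varpi^2\int_1^ts^{d+i-1-\gamma}H_2(s)\,ds\quad(i=1,2).
\]
For $i=0,1,2$ these are bounded by $\eps^2\varpi^2$ times $t^{-d}$, $t^{-\min(d,2+2\gamma)}$ and $t^{-1-2\gamma}$.

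\emph{Echoes.} By \eqref{bracket}, \eqref{g-fine} and \eqref{time},
\begin{align*}
\int_1^t|\{g,Lh\}|\,ds&\les\int_1^ts^2H_2\varpi\,|\Gamma g|\,ds\les\eps^2\ell^{-2-2\gamma}\varpi^2\jb v^{-\nu},\\
\int_1^t|\{Lg,Lh\}|\,ds&\les\int_1^ts^2H_2\varpi\,|\Gamma Lg|\,ds\les\eps^2\ell^{-1-2\gamma}\varpi^2\jb v^{-\nu},\\
\int_1^t|\{g,L^2h\}|\,ds&\les\int_1^ts^3H_3\varpi\,|\Gamma g|\,ds\les\eps^2t^{1-\gamma'}\ell^{-2-\gamma}\varpi^2\jb v^{-\nu}.
\end{align*}
Integrating in $v$ with \eqref{vel}, and using $\gamma'<2\gamma$, gives \eqref{goal}. For $d=2$ the last line is the critical term: it returns exactly the exponent $\gamma'$, with the small factor $\eps^2$.
\end{proof}

\subsection{Return to the original variables}

\begin{lemma}\label{lem-return}
For $j\le3$,
\begin{gather*}
|\nabla_x^j(\sigma-g)|_{j+1}\les\eps t^{-3+C\delta_3}\varpi,\\
\big|\nabla_x^j\big(\sigma-g-f_3+\{g,\chi\}\big)\big|_{j+2}\les\eps^2t^{-4+C\delta_3}\varpi^2,\\
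|\nabla^j(\psi+\cW g-Z_0)|\les\eps^2t^{-4+C\delta_3}\varpi^2 .
\end{gather*}
\end{lemma}

\begin{proof}
We have $f=(\mu\circ\Psi^{-1}-\mu)+g\circ\Psi^{-1}$. By Taylor's formula, the first term is $f_1+f_2+f_3+\cO_2(4)$, and the error decays rapidly in $v$.

Write $\Psi(y,v)=(y+\xi(y,v),v+\eta(y,v))$, and let $y(x,v)$ solve $y+\xi(y,v)=x$. Since $\Psi$ preserves measure,
\[
\int\theta(v)\,(g\circ\Psi^{-1})(x,v)\,dv=\int g(y,v)\,\theta(v+\eta(y,v))\det\nabla_xy\;dv .
\]
Up to errors $\cO_2(2)$, we have $y=x-\nabla_v\chi$, $\eta=-\nabla_x\chi$ and $\det\nabla_xy=1-\nabla_x\cdot\nabla_v\chi$. Expand the right side. The term of order zero is $\int\theta g\,dv$, and the term of order one is $-\int\theta\{g,\chi\}\,dv$. By \eqref{g-crude} and \eqref{vel},
\[
\int\jb v^{\nu_0}|\nabla_x^ig|\,dv\les\eps t^{-2+C\delta_3}\varpi .
\]
Each order of the expansion gains $\eps t^{-1+C\delta_3}\varpi$. Each order, and each $x$-derivative, uses at most one derivative of $\theta$. This proves the first two bounds.

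The identity $\{a,\chi\}=\nabla_x\cdot(a\nabla_v\chi)-\nabla_v\cdot(a\nabla_x\chi)$ shows that
\begin{equation}\label{weakbr}
|\{a,\chi\}|_{r+1}\les\big(|a|_r+|\nabla_xa|_r\big)\sum_{i\le r+2}\sup_v|\nabla^i_{x,v}\chi| .
\end{equation}
So $\{g,\chi\}-\{\sigma,\chi_1\}=\{g,\chi_2+\chi_3\}+\{g-\sigma,\chi_1\}$ and its first two $x$-derivatives are bounded in $|\cdot|_5$ by $\eps^2t^{-4+C\delta_3}\varpi^2$. Insert this and the second bound in \eqref{eq-psi}. The boundedness of $\cW$ and $\nabla\cW$ gives the third bound.
\end{proof}

\subsection{The linear response}

\begin{lemma}\label{lem-resp}
For $j\le3$, with the integrals restricted to $s\ge1$,
\[
[\nabla^jG\star a]_p(t)\les t^{-1-j-d}\int_1^{t/2}s^d[a]_p\,ds+\int_{t/2}^t\jb{t-s}^{-1}[\nabla^ja]_p\,ds .
\]
For $j\ge1$, the last integrand may be replaced by $\jb{t-s}^{-2}([\nabla^ja]_p+[\nabla^{j-1}a]_p)$. The displayed bound also holds for $\nabla_x^jg^{lin}[a]$, measured in $|\cdot|_{j+1}$, if $[\nabla_x^{j+1}a]_p$ is added to $[\nabla_x^ja]_p$.
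\end{lemma}

\begin{proof}
For $s\le t/2$, put the derivatives on $G$ and split $a$ at $|x|=t$. The inner part has $L^1$ norm $\les s^d[a]_p$. The outer part, with the weight $\jb{x/t}^5$, has $L^p$ norm $\les(s/t)^5s^{d/p}[a]_p$. Lemma \ref{lem-Green} and Young's inequality give the first term. For $s\ge t/2$, leave the derivatives on $a$. For the variant, move one of them to $G$ when $t-s\ge1$.

For $g^{lin}$ and $t-s\ge1$, integrate by parts in $v$ to remove $i$ spatial derivatives from $a$. The result is dominated by the convolution of $\|a\|_{C^i_v}$ with $(t-s)^{-i-d}\mathbf 1_{|x|\le t-s}$. Take $i=j+1$ for $s\le t/2$. Otherwise take $i=1$, with $\nabla_x^ja$ in place of $a$. For $t-s\le1$, estimate directly.
\end{proof}

\subsection{Proof of Proposition \ref{prop-density}}

Since $g=g^{lin}[\psi]+g^{lin}[h-\psi]+g^{nl}$, we have $\psi=Y+G\star Y$, where
\[
Y=Z_0+(\psi+\cW g-Z_0)-\cW g^{lin}[h-\psi]-\cW g^{nl},\qquad h-\psi=Z+\cO_2(4).
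\]
Let $\Lambda$ denote a fixed power of $\log(2t)$, which may change from line to line. Combine \eqref{Zbounds}, the three preceding lemmas, and the boundedness of $\cW$ and $\nabla\cW$. For $j=1,2$ we obtain
\begin{gather}
[Y]_p\les\eps_1t^{-d}\Lambda,\qquad[\nabla^jY]_2\les\eps_1t^{-3}\Lambda,\qquad[\nabla^jY]_\infty\les\eps_1t^{-m_*+C\delta_2},\label{Y1}\\
\av{\nabla^2Y}_{3+\gamma'}+\av{\nabla^3Y}_{3+\gamma'}\les\eps_1.\label{Y2}
\end{gather}
In \eqref{Y2}, the logarithm from Lemma \ref{lem-resp} affects only $h-\psi$. It is absorbed because $3+\gamma'<13/4-C\delta_2$.

By Lemma \ref{lem-resp}, $\psi$ also satisfies \eqref{Y1}. Since $m_*-C\delta_2>d$, this gives the pointwise bound on $\nabla\psi$ and $\nabla^2\psi$. The first form of the lemma and \eqref{Y2} give $\av{\nabla^2\psi}_{3+\gamma}\les\eps_1$, the logarithm being absorbed by $\gamma<\gamma'$. The second form has an integrable time kernel, and gives $\av{\nabla^3\psi}_{3+\gamma'}\les\eps_1$ with no loss.

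Now $h$ satisfies \eqref{Y1} as well. By Lemmas \ref{lem-nl} and \ref{lem-resp},
\[
[g]_\infty\les\eps_1t^{-d}\Lambda,\qquad[\nabla_xg]_2\les\eps_1t^{-3}\Lambda,\qquad[\nabla_xg]_\infty\les\eps_1t^{-3+C\delta_2},
\]
with the densities measured in $|\cdot|_2$.

It remains to pass to $\sigma$ by the second bound of Lemma \ref{lem-return}. The cubic polynomial $f_3$ and its gradient are bounded by $\eps^2t^{-3+C\delta_1}\varpi^2$. The proof of Lemma \ref{lem-g} bounds $\nabla_xg$ and $\nabla_x^2g$ by $\eps\ell^{-2-\gamma}\varpi\jb v^{-\nu}$. With \eqref{vel} and the bound just proved for $g$, this gives $\sum_{i\le2}|\nabla_x^ig|_2\les\eps t^{-2}\Lambda\varpi$. By \eqref{chi} and \eqref{weakbr}, $\{g,\chi\}$ and its $x$-gradient are then bounded in $|\cdot|_4$ by $\eps^2t^{-3}\Lambda\varpi^2$. The three bounds on $\sigma$ follow. \qed

\section{Boundedness for top derivatives}\label{sec-top}

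For $j\ge0$, let $\mu+f^j$ solve the linear Vlasov equation with potential $\sum_{i\le j}\Delta_i\phi$ and data $F_0$. Let $\mu+f^{-1}$ be the solution with zero potential. On $[1,T]$ we have $f^j\to f$, since the potentials converge in $C^2$.

\begin{lemma}\label{lem-lip}
For $j\ge0$ and $n\le n_0-C$,
\[
\|f^j-f^{j-1}\|_{L^2}\les\log(2t)\sup_{s\le t}\|\Delta_j\phi(s)\|_{H^1},\qquad\|\nabla_x^n(f^j-f^{j-1})\|_{L^2}\les\eps t^22^{jn}.
\]
As always, the densities are measured in $|\cdot|_4$.
\end{lemma}

\begin{proof}
Let $\zeta=\Delta_j\phi$. The potentials $\sum_{i<j}\Delta_i\phi+c\,\zeta$, $0\le c\le1$, belong to the truncated case of Section \ref{sec-char}, with $\lambda\approx2^j$. Let $F=(\mu+g)\circ\Psi^{-1}$ be the corresponding solution.

By \eqref{g-crude}, $|\partial_x^\alpha\partial_v^\beta g|\les\eps t^{|\beta|}\lambda^{|\alpha|+|\beta|}\varpi\jb v^{-\nu}$. In the chain rule for $\nabla_x^nF$, each $v$-derivative of $g$ is multiplied by an $x$-derivative of the velocity component of $\Psi^{-1}$. That derivative carries a factor $t^{-1}$, by \eqref{Psi}. Hence $|\nabla_x^n(F-\mu)|\les\eps\lambda^n\varpi\jb v^{-\nu}$, which proves the second bound.

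For the first bound, differentiate the Vlasov equation in $c$:
\[
\partial_cF(t,x,v)=\int_1^t(\nabla\zeta\cdot\nabla_vF)(s,X,V)\,ds,
\]
where $(X,V)$ is the measure-preserving flow of $F$. By \eqref{Psi} and \eqref{g-fine}, at time $s$,
\[
|\nabla_vF-\nabla\mu|\les\big(s^{-1}+s\jb z^{-2-\gamma}\big)\jb v^{-\nu}.
\]
We estimate the three resulting terms in $L^2_x$, for fixed $s$.

The term with $s^{-1}$ contributes $s^{-1}\|\nabla\zeta\|_{L^2}$, by Cauchy--Schwarz in $v$ and preservation of measure.

The weight $\varrho=\jb z^{-2-\gamma}\jb v^{-\nu/2}$ changes by a bounded factor along characteristics. By \eqref{vel}, its integral in $v$ is $O(t^{-2})$ at time $t$ and $O(s^{-2})$ at time $s$. Therefore
\[
\int\Big(\int s\varrho\,|\nabla\zeta(s,X)|\,dv\Big)^2dx\les\frac{s^2}{t^2}\iint\varrho(s,y,v)|\nabla\zeta(s,y)|^2dy\,dv\les t^{-2}\|\nabla\zeta\|_{L^2}^2 .
\]

The term with $\nabla\mu$ contributes $\|\nabla\zeta\|_{L^2}$ if $t-s\le1$. If $t-s\ge1$, Lemmas \ref{lem-flow} and \ref{lem-straight} replace $(X,V)$ by $(X^0,v)$, at the cost of $s^{-1}\|\nabla\zeta\|_{L^2}$. One integration by parts in $v$ bounds what remains by $(t-s)^{-1}\|\zeta\|_{L^2}$.

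The total is at most a constant times $(s^{-1}+\jb{t-s}^{-1})\|\zeta(s)\|_{H^1}$. Integrating in $s$ and $c$ proves the first bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-top}]
Let $m=2N$ and $\mathcal A(t)=\eps+\sup_{s\le t}\|\phi(s)\|_{(m+3/2)}$, which is finite by the local theory. Interpolating the two bounds of Lemma \ref{lem-lip}, with exponent $m/n$ on the second, gives
\[
\|f^j-f^{j-1}\|_{(m)}\les\log(2t)\,t^{2m/n}\,2^{-j(\frac12-\frac{m(m+1/2)}n)}\mathcal A(t).
\]
Let $\eta>0$. Choose $n$, and hence $n_0$, so large that this is summable in $j$ and $2m/n<\eta$. Since $\|f^{-1}\|_{(m)}\les\eps_0$, we obtain $\|f(t)\|_{(m)}\les t^\eta\mathcal A(t)$.

Propositions \ref{prop-wave} and \ref{prop-density} give $|f|_4+|\nabla\phi|\les\eps t^{-1}$ and $\|\phi\|_{L^2}\les\eps$. The usual paraproduct estimate therefore yields
\[
\|f\nabla\phi\|_{(m)}\les\eps t^{-1}\big(\|f\|_{(m)}+\|\phi\|_{(m+1)}\big)\les\eps t^{-1+\eta}\mathcal A(t).
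\]
By \eqref{kernel}, both velocity averages in \eqref{split} gain two derivatives. Hence
\[
\|u(t)\|_{(m+2)}+\|\phi(t)\|_{(m+2)}\les t^\eta\mathcal A(t).
\]
Interpolate with $\|\phi\|_{L^2}\les\eps$. With $a=1/(2m+4)$, this gives $\mathcal A\les\eps^a(t^\eta\mathcal A)^{1-a}$, that is, $t^\eta\mathcal A\les\eps t^{\eta/a}$. Taking $\eta=a$ proves the proposition.
\end{proof}

\end{document}
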